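\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,longtable,pdflscape,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vt}{\vartheta}
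\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\no}{$\times$}
\newcommand{\yes}{\checkmark}

\begin{document}

\title[Four-dimensional lcs Lie algebras]{Four-dimensional locally conformally symplectic Lie algebras and the kernel of the Lee form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Angella, Bazzoni and Parton, of locally conformally symplectic structures on four-dimensional solvable Lie algebras. The structures fall into four types, and linear algebra in a plane provides complete invariants for each. The proof needs no computer, and it corrects a few entries of the original list.
\end{abstract}

\maketitle

\section*{Introduction}

A non-degenerate $2$-form $\Om$ on a manifold is \emph{locally conformally symplectic} (\emph{lcs}) when $d\Om=\vt\wedge\Om$ for some closed $1$-form $\vt$, the \emph{Lee form}. The notion goes back to Lee \cite{Lee} and was developed by Vaisman \cite{Vaisman}. For left-invariant forms on a Lie group it is purely algebraic.

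\begin{definition*}
An \emph{lcs structure} on a real Lie algebra $\fg$ is a pair $(\Om,\vt)$, where $\vt\in\fg^*$ is closed and $\Om\in\Lambda^2\fg^*$ is non-degenerate and closed for $d_\vt=d-\vt\wedge\cdot$. We always assume $\vt\neq0$. The \emph{characteristic vector} $V$ is given by $\imath_V\Om=\vt$. The structure is \emph{exact} if $\Om=d_\vt\zeta$ for some \emph{primitive} $\zeta\in\fg^*$. It is \emph{of the first kind} if $L_E\Om=0$ for some $E\in\fg$ with $\vt(E)=1$.
\end{definition*}

Bazzoni and Marrero \cite{BM} described the lcs Lie algebras of the first kind, and Andrada and Origlia \cite{AO} the almost abelian ones. Angella, Bazzoni and Parton \cite[Theorem 4.1]{ABP} classified the lcs structures on all four-dimensional solvable Lie algebras up to automorphism. Their result is used in \cite{AnO} to classify locally conformally K\"ahler structures. Their proof, the only one known to us, treats sixteen families of algebras in turn. On each it solves the lcs equation, reduces the solutions by explicit automorphisms, and separates the normal forms by Gr\"obner bases computed by machine; see also \cite{Angella}.

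In this note we prove the classification by hand, in the following form (see Theorem \ref{thm:main}).

\begin{theorem*}
Every lcs structure on a four-dimensional solvable Lie algebra is isomorphic to exactly one entry of Table \ref{tab:lcs}. The table also tells which structures are exact, which are of the first kind, and which have a Lagrangian ideal in $\ker\vt$.
\end{theorem*}

The list in \cite{ABP} needs some corrections: two families are missing, one family consists of only three classes, and one entry is wrongly marked as non-exact. Details are in Section \ref{sec:compare}.

The idea is to classify the triples $(\fg,\Om,\vt)$ without fixing $\fg$. If $\ker\vt$ is nilpotent, then $V$ is either central in it or not. If $\ker\vt$ is not nilpotent, its nilradical is a plane, which is either symplectic or Lagrangian. In the first three cases the triple is essentially a $2\times2$ matrix. In the fourth it is essentially a two-dimensional commutative associative algebra with a linear form. This gives complete invariants, so a single argument shows both that the list is exhaustive and that it has no repetitions.

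Several ingredients are borrowed. The splitting of $\fg$ along $\ker\vt$ and equation \eqref{eq:D} come from \cite{BM} and \cite[Section 1.2]{ABP}. Our first type is a variant of the double extension of \cite{MR,BM}, and for abelian $\ker\vt$ it overlaps with \cite{AO}. Our fourth type is a cotangent extension in the sense of \cite{Ovando} and \cite[Section 1.3]{ABP}. The product on the quotient by a Lagrangian ideal, and the action of symmetric forms on the extension cocycle, are found in \cite{BC} for symplectic algebras and in \cite[Section 4.1]{AEM} for lcs algebras. The paper \cite{AEM} also examines the four-dimensional lcs algebras, in order to decide which carry Born structures. We reprove the little that we need of all this. Apart from textbook facts, we quote only the list of solvable Lie algebras of dimension at most four \cite{ABDO}.

Section \ref{sec:structure} constructs the invariants, Section \ref{sec:tables} states the classification, and Section \ref{sec:proof} reads it off from the invariants.

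\medskip
\noindent{\itshape Notation.} We use $d\zeta(X,Y)=-\zeta([X,Y])$ and $e^{ij}=e^i\wedge e^j$. The symbol $(0,0,-12,0)$ lists $de^1,\dots,de^4$; in this example the only bracket is $[e_1,e_2]=e_3$. Diagonalizable means diagonalizable over $\bR$, and $J_n(k)$ is the Jordan block of size $n$ with eigenvalue $k$.

\section{Structure results in dimension four}\label{sec:structure}

A \emph{triple} is a four-dimensional solvable Lie algebra $\fg$ with an lcs structure $(\Om,\vt)$. The equation $d_\vt\Om=0$ reads
\begin{equation}\label{eq:lcs}
\sum_{\mathrm{cyclic}}\bigl(\Om([X,Y],Z)+\vt(X)\Om(Y,Z)\bigr)=0 .
\end{equation}
The ideal $\fh=\ker\vt$ contains $[\fg,\fg]$ and is the $\Om$-orthogonal of $V$. Hence $\om=\Om|_{\fh}$ has radical $\bR V$.

If $\fh$ is nilpotent, it is abelian or Heisenberg. Otherwise its nilradical $\fa$ is an abelian plane, as for every three-dimensional solvable non-nilpotent Lie algebra. In that case $[\fg,\fg]\subset\fa$, because $[\fg,\fg]$ is a nilpotent ideal of $\fh$. So every triple has exactly one of four types:
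\begin{enumerate}[I.]
\item $\fh$ is nilpotent and $V$ is central in $\fh$;
\item $\fh$ is nilpotent and $V$ is not central in $\fh$;
\item $\fh$ is not nilpotent and $\fa$ is symplectic;
\item $\fh$ is not nilpotent and $\fa$ is Lagrangian.
\end{enumerate}

The letter $U$ always denotes a vector with $\vt(U)=1$. We put $D=\ad_U|_\fh$ and $\eta=\Om(\cdot,U)|_\fh$, so that $\eta(V)=1$. On $(U,X,Y)$ with $X,Y\in\fh$, equation \eqref{eq:lcs} becomes
\begin{equation}\label{eq:D}
\om(DX,Y)+\om(X,DY)+\om(X,Y)=-\eta([X,Y]).
\end{equation}
For nilpotent $\fh$ this is equivalent to \eqref{eq:lcs}, since every $2$-form on $\fh$ is then closed.

\subsection{Central characteristic vector}

In type I, $\om$ is an area form on the plane $P=\fh/\bR V$, and the bracket of $\fh$ is $[X,Y]=c\,\om(X,Y)V$ for some $c\in\bR$. Taking $X=V$ in \eqref{eq:D} gives $DV=\kappa V$. Thus $D$ induces an endomorphism $A$ of $P$. Neither $\kappa$ nor $A$ depends on $U$. Now \eqref{eq:D} says that
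\[
c=-1-\tr A .
\]
If $c\neq0$, then $\kappa=\tr A$, because $D$ is a derivation. So the number $m=\kappa+c$ equals $\kappa$ when $\fh$ is abelian, and $-1$ when $\fh$ is Heisenberg.

The form $s=\eta\circ(D-\kappa)$ vanishes on $V$, hence lies in $P^*$. Identify $P$ with $\ker\eta$. Then $P$ is orthogonal to $U$ and $V$, and $DX=AX+s(X)V$ on $P$. Therefore $(P,\om,A,\kappa,s)$ determines the triple.

Replacing $U$ by $U+W$, with $W\in\fh$, adds $\om(\cdot,W)$ to $\eta$ and $c\,\om(W,\cdot)V$ to $D$. Hence it adds $\om((A-m)\,\cdot\,,W)$ to $s$. These are exactly the linear forms that vanish on $K=\ker(A-m)$. We conclude that \emph{$\bar s=s|_K$ is an invariant, and $s$ may be taken to be any extension of $\bar s$.}

Put $N=A-\frac12\tr A$ and $q(w)=\om(Nw,w)$. Suppose that $A$ is not diagonalizable. The quadratic form $q$ vanishes only along eigenlines, hence on at most one line, so it has a well-defined sign. If moreover $\bar s\neq0$, then $A$ is a Jordan block with eigenvalue $m$, and $K=\ker N=\operatorname{im}N$. In that case the non-zero number
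\[
j=q(w)/\bar s(Nw)^2
\]
does not depend on the choice of $w\in P\setminus K$.

\begin{proposition}\label{prop:I}
A triple of type I is determined up to isomorphism by $\kappa$, the similarity class of $A$, the case below to which it belongs, and the further invariant indicated:
\begin{enumerate}[\upshape(a)]
\item $A$ is diagonalizable and $\bar s=0$: none;
\item $A$ is diagonalizable and $\bar s\neq0$: none;
\item $A$ is not diagonalizable and $\bar s=0$: the sign of $q$;
\item $A$ is not diagonalizable and $\bar s\neq0$: the number $j\neq0$.
\end{enumerate}
If $\fh$ is abelian, then $D$ is similar to $(\kappa)\oplus A$ in cases {\upshape(a)} and {\upshape(c)}, to $J_2(\kappa)$ plus a block of size one in case {\upshape(b)}, and to $J_3(\kappa)$ in case {\upshape(d)}.
\end{proposition}

\begin{proof}
We find a basis $(v,w)$ of $P$ in which $\om$, $A$ and $s$ depend only on the listed data.

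In (a) take $s=0$ and an eigenbasis with $\om(v,w)=1$. In (b) take an eigenbasis with $v\in K$, $\bar s(v)=1$ and $\om(v,w)=1$, choosing $w\in\ker\bar s$ if $K=P$. Then we may assume $s(w)=0$.

In (c) take $s=0$ and $w$ with $q(w)=\pm1$. In (d) take $w$ with $\bar s(Nw)=1$, so that $q(w)=j$, and assume $s(w)=0$. In both cases put $v=Nw$. Then $\om(v,w)=q(w)$ and $Nv=-(\det N)w$.

The last assertion is visible in the basis $(V,v,w)$.
\end{proof}

\subsection{Non-central characteristic vector}

In type II, $\fh$ is Heisenberg. Choose $X\in\fh$ with $Z=[V,X]\neq0$. Then $(V,X,Z)$ is a basis of $\fh$, so $\om(X,Z)\neq0$. Rescale $X$ so that $\om(X,Z)=\ve=\pm1$. The sign $\ve$ is an invariant, and $X$ is now unique up to sign and up to adding an element of $\la V,Z\ra$. Let $A$ be the endomorphism of $\fh/\bR Z$ induced by $D$. It does not depend on $U$.

\begin{proposition}\label{prop:II}
In type II one has $AV=\kappa V$ and $AX=\xi X+uV$, with $\kappa+2\xi=-1$. The triple is determined up to isomorphism by $\kappa$, by $\ve$ and, only when $\kappa=\xi=-\frac13$, by the further invariant $|u|$.
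\end{proposition}

\begin{proof}
Take $U$ orthogonal to $X$ and $Z$. The right-hand side of \eqref{eq:D} then vanishes, and so $DV=\kappa V$. Write $DX=\xi X+uV+vZ$. Then $DZ=(\kappa+\xi)Z$, and \eqref{eq:D} on $(X,Z)$ gives $\kappa+2\xi=-1$. Replacing $U$ by $U-vV$ makes $v=0$. Hence $(\kappa,\ve,u)$ determines the triple. Finally, replacing $X$ by $\pm X+bV+b'Z$ turns $u$ into $\pm u+b(\kappa-\xi)$.
\end{proof}

\subsection{Symplectic nilradical}

In type III, $V$ lies in the symplectic plane $\fa^\perp$, and $\fh=\bR V\oplus\fa$. Put $B=\ad_V|_\fa$.

\begin{proposition}\label{prop:III}
In type III one has $\tr B=0$ and $\det B\neq0$. The triple is determined up to isomorphism by $\det B$ and, when $\det B>0$, by the sign of the form $w\mapsto\Om(Bw,w)$ on $\fa$.
\end{proposition}

\begin{proof}
Take $U\in\fa^\perp$. Equation \eqref{eq:lcs} on $(U,V,Z)$ with $Z\in\fa$ shows that $[U,V]\in\fa$ is orthogonal to $\fa$. Hence $[U,V]=0$. On $(X,Z,Z')$ with $X\in\fa^\perp$ and $Z,Z'\in\fa$, it gives $\tr(\ad_X|_\fa)=-\vt(X)$. So $B$ is traceless. It is not nilpotent, since $\fh$ is not, and so $\det B\neq0$.

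The commutant of $B$ is $\la 1,B\ra$, whence $\ad_U|_\fa=-\frac12+xB$. Replacing $U$ by $U-xV$ makes $x=0$. Thus $(\fa,\Om|_\fa,B)$ determines the triple. Now choose a basis of $\fa$ as in case (a) of Proposition \ref{prop:I} if $\det B<0$, and as in case (c) if $\det B>0$.
\end{proof}

\subsection{Lagrangian nilradical}

In type IV, $\Om$ identifies $\fa$ with the dual of the plane $\bA=\fg/\fa$, and $\vt$ descends to $\bA$. The operators
\[
R_X=\ad_X|_\fa+\vt(X),\qquad X\in\bA,
\]
are well defined and commute, because $\fa$ is abelian and contains $[\fg,\fg]$. Define a product on $\bA$ by
\[
\Om(Z,XY)=\Om(R_XZ,Y),\qquad Z\in\fa .
\]
Equation \eqref{eq:lcs} on $(X,Y,Z)$ says that $XY=YX$. The multiplication operators commute, so $(XY)W=W(XY)=X(WY)=X(YW)$. Thus $\bA$ is commutative and associative. If $\bA$ has a unit, then $X\mapsto R_X$ embeds it as a subalgebra of $\mathrm{End}(\fa)$.

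Since $\fh$ is not nilpotent, the line $\ker\vt\subset\bA$ is spanned by a non-nilpotent element. In particular $\bA$ contains an idempotent $p\neq0$. If $\bA$ has a unit, it is the quotient of $\bR[x]$ by a quadratic polynomial. If not, it is the product of $\bR p$ with a line of square zero. A non-zero nilpotent element $n$ has $\vt(n)\neq0$, so we can rescale it to have $\vt(n)=1$. Hence $(\bA,\vt)$ is isomorphic to exactly one of the following pairs:
\begin{enumerate}[(i)]
\item $\bR\times\bR$ with $\vt(x,y)=ax+by$, where $(a,b)\neq(0,0)$ is taken up to order;
\item $\bC$ with $\vt(x+iy)=ax+by$, where $(a,b)\neq(0,0)$ and $b$ is taken up to sign;
\item $\la 1,n\ra$ with $n^2=0$, $\vt(1)=a$ and $\vt(n)=1$;
\item $\la p,n\ra$ with $p^2=p$, $pn=n^2=0$, $\vt(p)=a$ and $\vt(n)=1$.
\end{enumerate}

\begin{proposition}\label{prop:IV}
A triple of type IV is determined up to isomorphism by $(\bA,\vt)$, except in case {\upshape(i)} with $\{a,b\}=\{0,1\}$. There it is determined by the further invariant $\nu=\Om([U,X],U)$, where $U$ and $X$ are orthogonal lifts of the primitive idempotents, with $\vt(U)=1$ and $\vt(X)=0$.
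\end{proposition}

\begin{proof}
Fix a basis $(U,X)$ of $\bA$ with $\vt(U)=1$ and $\vt(X)=0$. Lift it to $\fg$ so that $\Om(U,X)=0$. The triple is determined by $(\bA,\vt)$ and by $\varphi=\Om([U,X],\cdot)\in\bA^*$.

The other orthogonal lifts are $U+Z_1$ and $X+Z_2$, where $Z_1,Z_2\in\fa$ satisfy $\Om(Z_1,\cdot)=S(U,\cdot)$ and $\Om(Z_2,\cdot)=S(X,\cdot)$ for an arbitrary symmetric bilinear form $S$ on $\bA$. They add $[U,Z_2]-[X,Z_1]$ to $[U,X]$. So they add to $\varphi$ the form
\[
Y\longmapsto S(X,UY-Y)-S(U,XY).
\]
Therefore only the restriction of $\varphi$ to the common kernel $K'$ of these forms matters.

Letting $S$ vary, we see that $Y\in K'$ if and only if $UY=Y+xU$ and $XY=xX$ for some $x\in\bR$. The identity $X(UY)=U(XY)$ then forces $XY=0$. So $K'=\{Y: UY=Y,\ XY=0\}$.

If $K'=0$ we are done. Otherwise let $0\neq Y\in K'$. As $X^2\neq0$, we have $Y\notin\bR X$, and we may assume $\vt(Y)=1$. Then $Y^2=Y$. The annihilator of $Y$ is the ideal $\bR X$, so a multiple of $X$ is a non-zero idempotent. This is the exceptional case. Conversely, in that case take for $(U,X)$ the primitive idempotents. Then $K'=\bR U$ and $\varphi(U)=\nu$.
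\end{proof}

\subsection{Primitives and Lagrangian ideals}

\begin{proposition}\label{prop:columns}
A triple is exact if and only if
\begin{itemize}
\item it is of type I, $\fh$ is Heisenberg and $\bar s=0$; or
\item it is of type IV and $\bA$ has a unit.
\end{itemize}
It is of the first kind if and only if, in addition, $\tr A=0$ or $\vt(1)=1$, respectively. It has a Lagrangian ideal contained in $\ker\vt$ unless it is of type III, or of type I with $A$ having no real eigenvalue.
\end{proposition}

\begin{proof}
Write a $1$-form as $\zeta=\Om(\cdot,E)$. Cartan's formula gives $L_E\Om=\vt(E)\Om-d_\vt\zeta$. So the triple is of the first kind if and only if it has a primitive with $\vt(E)=1$.

On $\fh\times\fh$ the equation $\Om=d_\vt\zeta$ reads $\om(X,Y)=-\zeta([X,Y])$. This is impossible if $\om$ is non-zero on a commuting pair, which happens for abelian $\fh$ and in types II and III.

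In type I with $c\neq0$, this part of the equation says that $\vt(E)=\zeta(V)=-1/c$. Thus $E=-U/c$ for some $U$, and $\zeta|_\fh=-\eta/c$. The rest of the equation, on pairs $(U,Y)$, says that $\eta\circ D=(-1-c)\eta$, that is, $s=0$. Note that $\vt(E)=1/(1+\tr A)$.

In type IV, the equation on $\fa\times\fg$ reads $\Om(Z,Y)=\zeta(R_YZ)=\Om(Z,YE)$. It says that $E$ lifts a unit of $\bA$. Only one condition remains, namely $\Om(U,X)=-\zeta([U,X])-\zeta(X)$ for one $X\in\fh\setminus\fa$. We meet it by adding to $E$ an element of $\fa$, which changes $\zeta(X)$ at will and leaves $\zeta|_\fa$ unchanged.

The Lagrangian planes in $\fh$ are the planes of $\fh$ containing $V$. In type I such a plane is an ideal if and only if it projects to an eigenline of $A$. In types II and IV the ideals $\la V,Z\ra$ and $\fa$ are Lagrangian. In type III an ideal containing $V$ also contains $B\fa=\fa$, so it is too large.
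\end{proof}

\section{Lcs structures on four-dimensional solvable Lie algebras}\label{sec:tables}

By \cite[Theorem 1.5]{ABDO}, every four-dimensional solvable real Lie algebra is isomorphic to exactly one algebra of Table \ref{tab:algebras}. We use the names and bases of \cite{ABP}. The last column is explained in Section \ref{sec:proof}.

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
$\fg$ & structure equations & parameters & $T$ or $T_0$\\
\midrule
$\bR^4$ & $(0,0,0,0)$ & & \\
$\fr\fh_3$ & $(0,0,-12,0)$ & & \\
$\fn_4$ & $(0,14,24,0)$ & & \\
\midrule
$\fr\fr_3$ & $(0,-12-13,-13,0)$ & & $J_2(1)\oplus(0)$\\
$\fr\fr_{3,\lambda}$ & $(0,-12,-\lambda\,13,0)$ & $|\lambda|\le1$ & $\diag(1,\lambda,0)$\\
$\fr\fr'_{3,\gamma}$ & $(0,-\gamma\,12-13,12-\gamma\,13,0)$ & $\gamma\ge0$ & $\gamma\pm i,\ 0$\\
$\fr_4$ & $(14+24,24+34,34,0)$ & & $J_3(1)$\\
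$\fr_{4,\mu}$ & $(14,\mu\,24+34,\mu\,34,0)$ & $\mu\in\bR$ & $(1)\oplus J_2(\mu)$\\
$\fr_{4,\alpha,\beta}$ & $(14,\alpha\,24,\beta\,34,0)$ & $-1<\alpha\le\beta\le1$, $\alpha\beta\ne0$ & $\diag(1,\alpha,\beta)$\\
$\hat\fr_{4,\beta}$ & $(14,-24,\beta\,34,0)$ & $-1\le\beta<0$ & $\diag(1,-1,\beta)$\\
$\fr'_{4,\gamma,\delta}$ & $(14,\gamma\,24+\delta\,34,-\delta\,24+\gamma\,34,0)$ & $\gamma\in\bR$, $\delta>0$ & $1,\ \gamma\pm i\delta$\\
\midrule
$\fd_4$ & $(14,-24,-12,0)$ & & $\diag(1,-1)$\\
$\fd_{4,\lambda}$ & $(\lambda\,14,(1-\lambda)24,-12+34,0)$ & $\lambda\ge\frac12$ & $\diag(\lambda,1-\lambda)$\\
$\fd'_{4,\delta}$ & $(\frac\delta2 14+24,-14+\frac\delta2 24,-12+\delta\,34,0)$ & $\delta\ge0$ & $\frac\delta2\pm i$\\
$\fh_4$ & $(\frac12 14+24,\frac12 24,-12+34,0)$ & & $J_2(\frac12)$\\
\midrule
$\fr_2\fr_2$ & $(0,-12,0,-34)$ & & \\
$\fr'_2$ & $(0,0,-13+24,-14-23)$ & & \\
\bottomrule
\end{tabular}
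\medskip
\caption{The four-dimensional solvable Lie algebras. The four blocks contain the nilpotent algebras and those with nilradical $\bR^3$, Heisenberg and $\bR^2$.}\label{tab:algebras}
\end{table}

\begin{landscape}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{llllcccc}
\caption{The lcs structures with $\vt\ne0$. In the last column, $ij$ stands for a Lagrangian ideal $\la e_i,e_j\ra\subset\ker\vt$. A cross means that the object does not exist or that the property fails.}\label{tab:lcs}\\
\toprule
$\fg$ & $\Om$ & $\vt$ & conditions & type & primitive & first kind & ideal\\
\midrule
\endfirsthead
\toprule
$\fg$ & $\Om$ & $\vt$ & conditions & type & primitive & first kind & ideal\\
\midrule
\endhead
$\fr\fh_3$ & $e^{12}-e^{34}$ & $e^4$ & & Ia & $-e^3$ & \yes & 13\\
\midrule
$\fn_4$ & $\pm(e^{13}-e^{24})$ & $e^1$ & & Ic & $\mp e^3$ & \yes & 23\\
\midrule
$\fr\fr_3$ & $e^{12}+e^{34}$ & $-e^1$ & & Ib & \no & \no & 24\\
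 & $e^{14}\pm e^{23}$ & $-2e^1$ & & Ic & \no & \no & 24\\
 & $e^{12}+e^{13}-e^{24}$ & $e^4$ & & IV & $-e^2$ & \yes & 23\\
\midrule
$\fr\fr_{3,\lambda}$ & $e^{12}+e^{34}$ & $-\lambda e^1$ & $\lambda\ne0$ & Ia & \no & \no & 24\\
 & $e^{13}+e^{24}$ & $-e^1$ & $\lambda\ne\pm1$ & Ia & \no & \no & 23\\
 & $e^{14}+e^{23}$ & $-(1+\lambda)e^1$ & $\lambda\ne0,-1$ & Ia & \no & \no & 24\\
 & $e^{12}+\lambda e^{13}-e^{24}-e^{34}$ & $e^4$ & $\lambda\ne1$ & IV & $-e^2-e^3$ & \yes & 23\\
\midrule
$\fr\fr'_{3,\gamma}$ & $e^{14}\pm e^{23}$ & $-2\gamma e^1$ & $\gamma>0$ & Ic & \no & \no & \no\\
 & $\gamma e^{12}+e^{13}-e^{24}$ & $e^4$ & & IV & $-e^2$ & \yes & 23\\
\midrule
$\fr_4$ & $e^{14}+\sigma e^{23}$ & $-2e^4$ & $\sigma\ne0$ & Id & \no & \no & 12\\
\midrule
$\fr_{4,\mu}$ & $e^{13}+e^{24}$ & $-(1+\mu)e^4$ & $\mu\ne-1$ & Ib & \no & \no & 12\\
 & $e^{14}\pm e^{23}$ & $-2\mu e^4$ & $\mu\ne0$ & Ic & \no & \no & 12\\
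 & $e^{13}+e^{14}+\sigma e^{23}$ & $e^3$ & $\mu=0$, $\sigma\ne0$ & IV & $e^1+\sigma(e^2+e^4)$ & \yes & 12\\
\midrule
$\fr_{4,\alpha,\beta}$ & $e^{12}+e^{34}$ & $-(1+\alpha)e^4$ & & Ia & \no & \no & 13\\
 & $e^{13}+e^{24}$ & $-(1+\beta)e^4$ & $\alpha\ne\beta$ & Ia & \no & \no & 12\\
 & $e^{14}+e^{23}$ & $-(\alpha+\beta)e^4$ & $\beta\ne1$, $\alpha+\beta\ne0$ & Ia & \no & \no & 12\\
\midrule
$\hat\fr_{4,\beta}$ & $e^{13}+e^{24}$ & $-(1+\beta)e^4$ & $\beta\ne-1$ & Ia & \no & \no & 12\\
 & $e^{14}+e^{23}$ & $(1-\beta)e^4$ & & Ia & \no & \no & 12\\
\midrule
$\fr'_{4,\gamma,\delta}$ & $e^{14}\pm e^{23}$ & $-2\gamma e^4$ & $\gamma\ne0$ & Ic & \no & \no & \no\\
\midrule
$\fd_4$ & $e^{12}-te^{34}$ & $te^4$ & $t>0$ & Ia & $-e^3$ & \yes & 13\\
 & $e^{12}-e^{34}+e^{24}$ & $e^4$ & & Ib & \no & \no & 13\\
 & $e^{14}\pm e^{23}$ & $e^4$ & & II & \no & \no & 13\\
\midrule
$\fd_{4,\lambda}$ & $e^{12}-(t+1)e^{34}$ & $te^4$ & $t\ne0,-1$ & Ia & $-e^3$ & \no & 13\\
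 & $e^{12}-(1-\lambda)e^{34}+e^{14}$ & $-\lambda e^4$ & $\lambda\ne1$ & Ib & \no & \no & 13\\
 & $e^{12}-\lambda e^{34}+e^{24}$ & $(\lambda-1)e^4$ & $\lambda\ne\frac12,1$ & Ib & \no & \no & 13\\
 & $e^{14}\pm e^{23}$ & $(\lambda-2)e^4$ & $\lambda\ne\frac12,2$ & II & \no & \no & 13\\
 & $e^{24}\pm e^{13}$ & $-(\lambda+1)e^4$ & & II & \no & \no & 23\\
 & $e^{12}+e^{23}-(1+\sigma)e^{34}$ & $e^2+\sigma e^4$ & $\lambda=1$, $\sigma\ne-1$ & IV & $-e^3$ & \no & 13\\
\midrule
$\fd'_{4,\delta}$ & $\pm(e^{12}-(t+\delta)e^{34})$ & $te^4$ & $t\ne0,-\delta$; $t>0$ if $\delta=0$ & Ic & $\mp e^3$ & iff $\delta=0$ & \no\\
\midrule
$\fh_4$ & $\pm(e^{12}-(t+1)e^{34})$ & $te^4$ & $t\ne0,-1$ & Ic & $\mp e^3$ & \no & 13\\
 & $\pm(e^{12}-\frac12e^{34})+\sigma e^{14}$ & $-\frac12e^4$ & $\sigma>0$ & Id & \no & \no & 13\\
 & $e^{14}+\sigma e^{23}$ & $-\frac32e^4$ & $\sigma\ne0$ & II & \no & \no & 13\\
\midrule
$\fr_2\fr_2$ & $\sigma e^{13}+e^{24}$ & $-e^1-e^3$ & $\sigma>0$ & III & \no & \no & \no\\
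 & $(1+\sigma)e^{12}+\sigma e^{14}-\tau e^{23}+(1+\tau)e^{34}$ & $\sigma e^1+\tau e^3\ne0$ & $\sigma\le\tau$, $\sigma+\tau\ne-1$ & IV & $-e^2-e^4$ & \no & 24\\
 & $e^{12}+e^{23}+\sigma e^{14}+(1-\sigma)e^{34}$ & $-e^3$ & $\sigma\in\bR$ & IV & \no & \no & 24\\
\midrule
$\fr'_2$ & $\sigma e^{12}+e^{34}$ & $-2e^1$ & $\sigma\ne0$ & III & \no & \no & \no\\
 & $(1+\sigma)e^{13}+\tau e^{23}-e^{24}$ & $\sigma e^1+\tau e^2\ne0$ & $\sigma\ne-1$, $\tau\ge0$ & IV & $-e^3$ & \no & 34\\
\bottomrule
\end{longtable}
\end{landscape}

\begin{theorem}\label{thm:main}
The entries of Table \ref{tab:lcs} are lcs structures with the properties stated in its last three columns. Every lcs structure with $\vt\neq0$ on a Lie algebra of Table \ref{tab:algebras} is taken by an automorphism to exactly one entry. Here different signs and different values of the parameters count as different entries.
\end{theorem}

\subsection{Remarks on the original table}\label{sec:compare}

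We compare Table \ref{tab:lcs} with Table 2 in the arXiv text of \cite{ABP}; we have not examined the journal version. The following corrections are needed there.
\begin{enumerate}
\item The exact structures on $\fd_{4,\lambda}$ with Lee form $te^4$ exist for $\lambda=2$ as well.
\item On $\fd'_{4,0}$ the structures $(-e^{12}+te^{34},te^4)$, $t>0$, are missing. The sign of $q$ separates them from the listed ones.
\item On $\fr_{4,1}$ the family $(e^{13}+e^{24}+\sigma e^{23},-2e^4)$ contains only three classes. For $\sigma\neq0$, the basis $(e_2-\sigma e_1,\,e_2,\,e_3,\,e_4-e_3/\sigma)$ has the same brackets and turns $\Om$ into $e^{14}+\sigma e^{23}$. Rescaling its second and third vectors makes $\sigma=\pm1$.
\item On $\fr_{4,0}$, the form with Lee form $e^3$ should read $e^{13}+e^{14}+\sigma e^{23}$, as it does in the appendix of \cite{ABP}. It is exact and of the first kind, although it is marked as neither.
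\item The conditions $\alpha+\beta\neq0$ on $\fr_{4,\alpha,\beta}$ and $\sigma\ne0$ in the last row of $\fh_4$ must be added. In the first row of $\fh_4$ the sign applies to $\Om$ only.
\end{enumerate}
The other differences concern representatives. For an exact structure of type IV, the pair $(\bA,\vt)$ is recovered from the operators $R_X$, so it depends only on $\fg$ and $\vt$. This allows us to merge several rows, after exchanging $e_3$ and $e_4$ in $\fr\fr_{3,0}$ or the two factors of $\fr_2\fr_2$. The two rows of \cite{ABP} with $\vt=-e^3$ on $\fr_2\fr_2$ become our cases $\sigma=0$ and $\sigma\neq0$ after rescaling $e_2$ and $e_4$. On $\fd_4$, the forms $-e^{14}+e^{23}$ and $e^{14}-e^{23}$ have the same invariants.

\begin{remark}
The non-solvable case, treated in \cite[Section 3]{ABP}, also follows from \eqref{eq:D}. A non-solvable four-dimensional Lie algebra is $\fs\oplus\bR$, with $\fs=\mathfrak{su}_2$ or $\mathfrak{sl}_2(\bR)$, and necessarily $\fh=\fs$. For central $U$, equation \eqref{eq:D} reads $\om=d\eta$. So the structures correspond to the contact forms $\eta$ on $\fs$, that is, to the forms of non-zero Killing norm. The group $\mathrm{Aut}(\fs)$ is the special orthogonal group of the Killing form, so this norm is a complete invariant.
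\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We check that the entries realize each possible value of the invariants of Section \ref{sec:structure} exactly once. The last three columns then follow from Proposition \ref{prop:columns} and its proof. Non-degeneracy is read from the Pfaffian $\Om_{12}\Om_{34}-\Om_{13}\Om_{24}+\Om_{14}\Om_{23}$. The entries with a primitive are $d_\vt$-closed; for the others this is checked below.

\subsection{Nilpotent Lie algebras}

Here $\fh$ and $A$ are nilpotent. Type II is excluded by $\kappa+2\xi=-1$. In type I we get $c=m=-1$, $\kappa=0$ and $K=0$. By Proposition \ref{prop:I} there are at most three triples: one with $A=0$, and two with $A\neq0$, distinguished by the sign of $q$. They are the entries for $\fr\fh_3$ and $\fn_4$.

\subsection{Other Lie algebras with nilpotent \texorpdfstring{$\ker\vt$}{kernel}}

Now $\fh$ is the nilradical of $\fg$, so $\fg$ lies in the second or third block of Table \ref{tab:algebras}. We have $\vt=te^\ell$ with $t\neq0$, where $\ell=1$ for $\fr\fr_3$, $\fr\fr_{3,\lambda}$, $\fr\fr'_{3,\gamma}$, and $\ell=4$ otherwise. Taking $U=e_\ell/t$ gives $D=T/t$, where $T=\ad_{e_\ell}|_\fh$. In the third block $T=T_0\oplus(r)$, where $T_0$ acts on $\la e_1,e_2\ra$ and $r=\tr T_0$. The last column of Table \ref{tab:algebras} gives the Jordan form or the eigenvalues of $T$ in the second block, and of $T_0$ in the third.

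The spectrum of $D$ does not depend on $U$ and is not $\{0\}$. Hence $|t|$ is an invariant, and so is $t$ unless the spectrum of $T$ is symmetric about $0$. Symmetry occurs only for $\fr\fr_{3,-1}$, $\fr\fr'_{3,0}$, $\fd_4$ and $\fd'_{4,0}$. On these an automorphism reverses $t$: send $(e_1,e_2,e_3,e_4)$ to $(-e_1,e_3,e_2,e_4)$ for the first two, and to $(e_2,e_1,-e_3,-e_4)$ for the last two. On these four algebras we therefore assume $t>0$. It remains to classify the structures with given $t$.

\medskip
\noindent\emph{Abelian kernel.} The type is I and $\tr A=-1$. So $k=t\kappa$ is a real eigenvalue of $T$, and
\[
t=k-\tr T .
\]
By Proposition \ref{prop:I}, the possibilities for such a $k$ are:
\begin{enumerate}[(a)]
\item $T$ is diagonalizable: one structure;
\item $T\sim J_2(k)\oplus(l)$: one structure;
\item $T\sim(k)\oplus T'$ with $T'$ not diagonalizable: two structures;
\item $T\sim J_3(k)$: one structure for each $j\neq0$.
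\end{enumerate}
All of them occur. Let $e_i$ be the eigenvector in the indicated block with eigenvalue $k$, and let $e_f,e_g$ be the other basis vectors of $\fh$. For $\sigma\neq0$, the form $\Om=\pm e^{i}\wedge e^{\ell}+\sigma e^{fg}$ satisfies \eqref{eq:D}, because $D$ has trace $-1$ on $\fh/\bR e_i$. It has $V\in\bR e_i$. Moreover $\bar s=0$ exactly when $\bR e_i$ has an invariant complement, that is, in (a) and (c). Neither $A$ nor $s$ depends on $\sigma$, while $q$ is proportional to $\sigma$. So we take $\sigma=1$ in (a) and (b), $\sigma=\pm1$ in (c), and every $\sigma\neq0$ in (d).

These are the entries of type I in the second block. Their conditions discard $t=0$, repetitions of an eigenvalue of a diagonal $T$, and $t<0$ on $\fr\fr_{3,-1}$.

\medskip
\noindent\emph{Heisenberg kernel, type I.} Here $A=T_0/t$, the condition $c\neq0$ means $t\neq-r$, and $K=\ker(T_0+t)$. For $\psi\in\la e^1,e^2\ra$ and $\ve=\pm1$, consider
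\[
\Om=\ve\bigl(e^{12}-(t+r)e^{34}\bigr)+\psi\wedge e^4=-\ve\,d_\vt e^3+\psi\wedge e^4 .
\]
This is an lcs form, since $d\psi\wedge e^4=0$, and it has $V\in\bR e_3$. For $v\in K$ we have $Dv=-v$ and $\eta(v)=\psi(v)/t$. Hence $\bar s=(c/t)\,\psi|_K$.

The choice $\psi=0$ realizes case (a) on $\fd_4$ and $\fd_{4,\lambda}$. It realizes both signs of case (c) on $\fd'_{4,\delta}$ and $\fh_4$. Cases (b) and (d) require $-t$ to be an eigenvalue of $T_0$. On $\fd_4$ and $\fd_{4,\lambda}$, each such admissible $t$ gives one more structure, realized by $\psi=e^1$ or $\psi=e^2$. On $\fh_4$ we must have $t=-\frac12$. Then $\psi=\sigma e^1$ gives $Ne_2=-2e_1$ and $\bar s(e_1)=-2\sigma$, so $j=-\ve/(8\sigma^2)$. For $\ve=\pm1$ and $\sigma>0$, this takes each non-zero value once. We have obtained the entries of type I in the third block.

\medskip
\noindent\emph{Heisenberg kernel, type II.} By Proposition \ref{prop:II}, $T_0$ has the real eigenvalues $k=t\kappa$ and $l=t\xi$, and
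\[
t=-(k+2l).
\]
This excludes $\fd'_{4,\delta}$. Let $e_i\in\{e_1,e_2\}$ be an eigenvector for $k$, and let $e_f$ be the other vector. For $\sigma\ne0$, the form $\Om=e^{i4}+\sigma e^{f3}$ satisfies \eqref{eq:D}, because $\eta(e_3)=0$ and $D$ has trace $(k+2l)/t=-1$ on $\fh/\bR e_i$. It has $V=te_i$, and its invariant $\ve$ changes sign with $\sigma$.

On $\fd_4$ and $\fd_{4,\lambda}$, the map $A$ is diagonalizable, so we may take $u=0$. Each ordering $(k,l)$ of the eigenvalues with admissible $t$ thus gives exactly two structures, $\sigma=\pm1$. On $\fh_4$ we have $t=-\frac32$ and $u\neq0$. Writing $X=xe_2$ gives $\ve=t\sigma x^2$ and $u=x/t^2$. So $\ve u^2=1/(t^5\sigma)$ takes each non-zero value once. We have obtained the entries of type II.

\subsection{Lie algebras with non-nilpotent \texorpdfstring{$\ker\vt$}{kernel}}

We now match the invariants with the entries directly. This suffices, since the algebras of Table \ref{tab:algebras} are pairwise non-isomorphic.

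\medskip
\noindent\emph{Type III.} On $\fr_2\fr_2$ we have $de^{24}=-(e^1+e^3)\wedge e^{24}$, so the entry is lcs. It has $\fa=\la e_2,e_4\ra$, $V=(e_3-e_1)/\sigma$ and $\det B=-1/\sigma^2$. On $\fr'_2$ we have $de^{34}=-2e^1\wedge e^{34}$, so the entry is lcs. It has $\fa=\la e_3,e_4\ra$, $V=2e_2/\sigma$, $\det B=4/\sigma^2$ and $\Om(Be_3,e_3)=-2/\sigma$. Thus every value of the invariants of Proposition \ref{prop:III} occurs once.

\medskip
\noindent\emph{Type IV.} In each entry of this type, the plane in the last column is an abelian Lagrangian ideal on which $\fh$ acts non-nilpotently. So it is $\fa$. For the exact entries $\bA$ has a unit, and we identify $X$ with $R_X=\ad_X|_\fa+\vt(X)$. The structure equations give:
\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllll}
\toprule
$\fg$ & case & basis of $\bA$ & $(a,b)$ or $a$ & values covered\\
\midrule
$\fr_2\fr_2$ & (i) & $e_1=(1+\sigma,\sigma)$, $e_3=(\tau,1+\tau)$ & $\frac{(\sigma,\tau)}{1+\sigma+\tau}$ & $a+b\ne1$\\
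$\fr\fr_{3,\lambda}$ & (i) & $e_1=(1,\lambda)$, $e_4=(1,1)$ & $\frac{(-\lambda,1)}{1-\lambda}$ & $a+b=1$\\
$\fr_{4,0}$ & (i) & $e_4=(1,0)$, $e_3=(1,1)$ & $(0,1)$ & exceptional\\
$\fr'_2$ & (ii) & $e_1=1+\sigma$, $e_2=\tau+i$ & $\frac{(\sigma,\tau)}{1+\sigma}$ & $a\ne1$\\
$\fr\fr'_{3,\gamma}$ & (ii) & $e_1=\gamma+i$, $e_4=1$ & $(1,-\gamma)$ & $a=1$\\
$\fd_{4,1}$ & (iii) & $e_2=1+\frac{n}{1+\sigma}$, $e_4=1+\sigma$ & $\frac{\sigma}{1+\sigma}$ & $a\ne1$\\
$\fr\fr_3$ & (iii) & $e_1=1-n$, $e_4=1$ & $1$ & $a=1$\\
\bottomrule
\end{tabular}
\end{center}
In the first line the inverse map is $(\sigma,\tau)=(a,b)/(1-a-b)$. In the second, $b\geq a$ runs once through $[\frac12,\infty)$. So the conditions in Table \ref{tab:lcs} select each pair $(\bA,\vt)$ of cases (i)--(iii) once, except that the exceptional pair occurs on both $\fr\fr_{3,0}$ and $\fr_{4,0}$. On $\fr\fr_{3,0}$ take $(U,X)=(e_4-e_1,e_1)$, which gives $\nu=0$. On $\fr_{4,0}$ take $(U,X)=(e_3-e_4,e_4)$, which gives $[U,X]=-e_2$ and $\nu=-\sigma$. So every $\nu$ occurs once.

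There remains the last entry for $\fr_2\fr_2$, with $\vt=-e^3$. It is lcs because $d_\vt e^2=-e^{12}-e^{23}$, $d_\vt e^4=0$ and $de^1=de^3=0$. Put $n=-e_1-e_3$ and $p=e_1+\sigma n$. In the basis $(e_2,e_4)$ of $\fa$ we have $R_n=0$ and $R_p=\diag(1,0)$. Since $\Om(e_4,p)=0$, it follows that $p^2=p$. This is case (iv), with $\vt(n)=1$ and $a=\sigma$, so each $a$ occurs once. By Proposition \ref{prop:IV}, the proof is complete. \qed

\end{document}
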